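\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Gl}{\mathcal{G}_\ell}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}

\title{The Long-Range Law of Underwater Acoustic Waveguides\\ with Rough Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coupled mode theory predicts that rough boundaries attenuate the field in a shallow-water waveguide exponentially with range. This prediction concerns a limit in which the roughness vanishes. In this paper we determine the long-range behavior of a fixed, infinite and lossless random waveguide, in two and three dimensions, directly from the Helmholtz equation. The frequency and the size of the fluctuations are arbitrary. The free surface is assumed to contain independent ripples with a power-law spectrum, which may be arbitrarily small. We prove that the field of a point source decays exactly like $r^{-3/2}$ in two dimensions and like $r^{-2}$ in three dimensions. Its leading term is an explicit constant times the product of two nonvanishing random fields, one evaluated at the source and the other at the receiver. In particular, the transmission loss follows a universal law and the scintillation index stays bounded.
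\end{abstract}

\section*{Introduction}

A basic question of shallow-water acoustics is how fast the field of a source decays with the range $r$. In the flat waveguide of Pekeris \cite{pekeris}, part of the field is trapped in the water. It does not decay at all in two dimensions, and decays like $r^{-1/2}$ in three. A rough surface or bottom scatters the trapped waves into waves which escape through the bottom, and so produces a loss even if nothing absorbs.

This loss is usually studied with coupled mode theory \cite{marcuse,kohler}. Gomez treated the two-dimensional Pekeris waveguide with volume fluctuations in \cite{gomez1} and with rough boundaries in \cite{gomez2}, which is the starting point of the present paper. Related models are studied in \cite{alonso,borcea,garnier}. In these works the size of the fluctuations tends to zero, the range grows like its inverse square, and the mode amplitudes converge to a diffusion process. For open waveguides, the mean amplitudes and powers of this process decay exponentially \cite{gomez1,gomez2}, and the relative intensity fluctuations in general grow exponentially \cite{garnier}. Such limit theorems do not say what happens in a given waveguide as $r\to\infty$.

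For a given waveguide even the existence of the field is a problem. The deterministic theory of unbounded rough surfaces and layers \cite{cm,ce,lr} uses geometric or monotonicity conditions which exclude guided waves. Periodic layers can be treated with the Floquet--Bloch transform \cite{kl}. For lattice Schr\"odinger operators with a random surface potential, Jak\v si\'c and Last \cite{jl} proved absolute continuity of the spectrum, which does not give the decay of the Green's function at a given frequency. In flat absorbing media, explicit integral formulas show that the damped guided waves are eventually overtaken by a lateral wave, or head wave, with algebraic decay \cite{brek,nikitin}. It is natural to expect that roughness acts like absorption in this respect. However, a random waveguide contains arbitrarily sharp resonances, and multiple scattering is not a small perturbation at infinite range.

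We prove that a lateral wave does give the long-range field, at every frequency and for fluctuations of any size, and we identify its random amplitude (Theorem \ref{main}). No mode decomposition, forward scattering approximation or spectral cut-off is used, and the three-dimensional ocean is included. We know of no earlier result giving the asymptotics of the Green's function of a random open waveguide at fixed disorder. The main step is an inequality which bounds the field in the water, locally, by the field that it radiates into the bottom (Theorem \ref{obs}).

Section \ref{s1} describes the model and states the main result. Section \ref{s2} collects deterministic estimates. Section \ref{s3} studies the coupling with the radiating waves, and Section \ref{s4} deduces the behavior at long range. The proofs are given in the Appendix.

\section{Waveguide Model and Main Result}\label{s1}

We write $X=(z,x)$, where $z\in\R^d$ is the horizontal position and $x$ is the depth. The case $d=1$ is the setting of \cite{gomez2}, and $d=2$ is the three-dimensional ocean. The medium occupies $\mathcal O=\{x>h(z)\}$, and the pressure field satisfies
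\begin{equation}\label{helm}
-\Delta u-k^2n^2(X)u=f\quad\text{in }\mathcal O,\qquad u=0\quad\text{on }\{x=h(z)\}.
\end{equation}
Here $k>0$ is the wavenumber in the deep bottom and $n$ is the index of refraction.

\begin{assumption}\label{a1}
The background $(h_0,n)$ is a pair of random functions on $\R^d$ and $\R^{d+1}$, whose joint law is invariant under horizontal translations by $\Z^d$. There are deterministic constants $\alpha\in(0,1)$, $C$ and $D_0$ such that
\[\|h_0\|_{C^{1,\alpha}(\R^d)}\le C,\qquad C^{-1}\le n\le C,\qquad n=1\ \text{ for }x\ge D_0.\]
\end{assumption}

\begin{assumption}\label{a2}
The free surface is
\begin{equation}\label{ripple}
h(z)=h_0(z)+\epsilon\sum_{j\ge j_0}2^{-\sigma j}\sum_{m\in\Z^d}\omega_{jm}\,\varphi(2^jz-m),
\end{equation}
where $\epsilon>0$, $j_0\ge0$, $\sigma>1+\alpha$, and $\varphi\in C_c^\infty(\R^d;\R)$ has integral $1$. The $\omega_{jm}$ are bounded i.i.d.\ real variables with a bounded density, independent of the background.
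\end{assumption}

For instance, $n$ may equal $n_1>1$ above a rough bottom and $1$ below it, as in \cite{gomez2}. Sound speed profiles and volume fluctuations are also allowed. No smallness or mixing is required, and the background may be flat or periodic.

We call the series in \eqref{ripple} the ripples. Their power spectral density decays like $|\xi|^{-2\sigma-d}$. For $d=1$, the values $\sigma=2$ and $\sigma=5/2$ give the exponents of the Pierson--Moskowitz and Pierson--Neumann spectra used in \cite{gomez2}. The number $\epsilon$ is \emph{fixed}, and may be small or large. It cannot be zero, as the flat Pekeris waveguide shows. We denote by $T_m$, $m\in\Z^d$, the measure-preserving translations of the whole medium.

Fix constants $H_0<H<D$ such that $\sup|h|<H_0$ for all realizations and $D\ge D_0$. Let $\V$ be the space of functions in $H^1(\{x<D\})$ which vanish outside $\mathcal O$, and let $u_D=u(\cdot,D)$. All pairings $\jb{\cdot,\cdot}$ are bilinear, and $\jb z=(1+|z|^2)^{1/2}$. For $\kappa=k+i\eta$ with $\eta\ge0$, let $\mu$ be the Fourier multiplier in $z$ with symbol $\mu(\xi)=\sqrt{\kappa^2-|\xi|^2}$, taken in the closed first quadrant. We put $\Lambda=i\mu$ and define the symmetric form
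\[\af_\kappa(u,v)=\int_{x<D}(\nabla u\cdot\nabla v-\kappa^2n^2uv)-\jb{\Lambda u_D,v_D}.\]
A \emph{source} is a distribution $f=f_0+g\,\delta_D$, where $f_0\in L^2(\{x<D\})$, $g\in L^2(\R^d)$ and $\delta_D=\delta(x-D)$. Its norm is $\|f_0\|_{L^2}+\|g\|_{L^2}$. It is \emph{submerged} if $f_0=0$ for $x<H$. As in \cite{cm}, an \emph{outgoing solution} is a function $u\in\V$ such that
\[\af_\kappa(u,v)=\jb{f,v}\qquad\text{for all }v\in\V,\]
continued to $x>D$ by $u=e^{i\mu(x-D)}u_D$. For $\eta>0$ this is the unique solution in $H^1_0(\mathcal O)$ of \eqref{helm} with wavenumber $\kappa$, and we denote it by $\Res_\kappa f$. In all probabilistic statements, sources may depend on the background but not on the ripples.

\begin{prop}\label{exist}
Let $f$ be a submerged source with compact support. Almost surely, for every $k>0$, there is a unique outgoing solution $\Res_kf$, and $\Res_{k+i\eta}f\to\Res_kf$ in $\V$ as $\eta\to0$.
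\end{prop}

Fix a compact interval of depths $I\subset(H,D)$. For $Y\in\R^d\times I$, let $\mathcal N_Y$ be the fundamental solution of $-\Delta$ with pole $Y$, smoothly cut off to a small ball. Then $f_Y=\delta_Y+(\Delta+k^2n^2)\mathcal N_Y$ belongs to $L^2$, and the Green's function is
\begin{equation}\label{green}
G(\cdot,Y)=\mathcal N_Y+u_Y,\qquad u_Y=\Res_kf_Y.
\end{equation}
It is the limit of the Green's functions with absorption. Our main result is the following.

\begin{thm}\label{main}
Let $d\in\{1,2\}$ and $k>0$. Under Assumptions \ref{a1} and \ref{a2} there are random fields $\Psi_\theta$, indexed by unit vectors $\theta\in\R^d$, with the following properties.
\begin{enumerate}
\item $\Psi_\theta$ solves the homogeneous equation \eqref{helm} in $\{h<x<D\}$, and $\Psi_\theta(X+m)=e^{ik\theta\cdot m}\,\Psi_\theta(X)\circ T_m$ for $m\in\Z^d$.
\item Every moment of $\Psi_\theta(X)$ is bounded uniformly in $\theta$ and $X\in\R^d\times I$, and $\PP(\Psi_\theta(X)=0)=0$.
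\item Let $X,Y\in\R^d\times I$ and $z_X-z_Y=r\theta$. Then
\begin{equation}\label{law}
G(X,Y)=\Big(\frac{k}{2\pi i}\Big)^{d/2}\ \frac{\Psi_\theta(X)\,\Psi_{-\theta}(Y)+\mathcal E(X,Y)}{r^{1+d/2}},
\end{equation}
and for every $p<\infty$ there are $C_p,\delta_p>0$ such that $\|\mathcal E(X,Y)\|_{L^p(\PP)}\le C_p\,r^{-\delta_p}$ for all large $r$.
\end{enumerate}
\end{thm}

Here $i^{1/2}=e^{i\pi/4}$. For $d=1$ any $\delta_p<1/8$ is admissible, so that $\mathcal E(X+m,Y)\to0$ almost surely as $|m|\to\infty$.

The field $\Psi_\theta$ is the response of the waveguide to a wave grazing along the bottom in the direction $\theta$. For a flat homogeneous half-space it would be $xe^{ik\theta\cdot z}$, and \eqref{law} would be the Lloyd mirror formula. The theorem says that a rough waveguide obeys the same power law, however strongly it guides at short range. It also says that, to leading order, the transfer matrix between two distant vertical arrays has rank one.

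\begin{cor}\label{loss}
Fix $X,Y\in\R^d\times I$. Let $G_m=G(X+m,Y)$, where $m\in\Z^d$ and $r=|m|\to\infty$.
\begin{enumerate}
\item The transmission loss satisfies
\[-20\log_{10}|G_m|=10(d+2)\log_{10}r+O(1)\qquad\text{in probability}.\]
\item For every $p>0$, $\E|G_m|^p$ is bounded above and below by positive multiples of $r^{-p(1+d/2)}$. In particular the scintillation index $\mathrm{Var}(|G_m|^2)/(\E|G_m|^2)^2$ is bounded.
\item If the background is mixing and $m/r\to\theta$, then $r^{1+d/2}e^{-ikr}G_m$ converges in distribution, with all its moments, to $(k/2\pi i)^{d/2}\,\Psi_\theta(X)\tilde\Psi_{-\theta}(Y)$, where $\tilde\Psi$ is an independent copy of $\Psi$.
\end{enumerate}
\end{cor}

Thus neither the exponential decay nor the exponential growth of the scintillation index persists as $r\to\infty$. This does not contradict \cite{gomez2,garnier}, where the weak-disorder limit is taken first.

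\section{Local Estimates and Surface Perturbations}\label{s2}

We fix $0<k_1<k_2$ and put $\mathcal K=[k_1,k_2]+i(0,k_1/2]$. Constants $C,c>0$ may change from line to line. They never depend on the realization or on $\kappa\in\overline{\mathcal K}$.

For $y\in\Z^d$ let $Q_y=y+[0,1]^d$ and
\[\|u\|_y=\|u\|_{H^1(Q_y\times(-\infty,D+3))},\qquad |f|_y=\|f_0\|_{L^2(Q_y\times(-\infty,D))}+\|g\|_{L^2(Q_y)}.\]
We use the local averages
\[(\M a)_z=\sum_{y\in\Z^d}\jb{z-y}^{-11}a_y,\qquad [u]_z=\sum_{y\in\Z^d}\jb{z-y}^{-11}\|u\|_y\qquad(z\in\R^d).\]
The operator $\M$ is bounded on $\ell^2$, and $\M\M a\le C\M a$ for $a\ge0$. The surface data of $u$ are
\[F_u(z)=\partial_xu(z,h(z)^+),\qquad \tau_y(u)=\sup_{Q_y}|F_u|.\]

\begin{prop}\label{local}
Let $u$ be an outgoing solution with source $f$ and $\kappa\in\overline{\mathcal K}$.
\begin{enumerate}
\item For $x\ge D+2$ we have $|u(z,x)|+|\nabla u(z,x)|\le Ce^{Cx}[u]_z$.
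\item If $f$ is submerged, the $C^{1,\alpha}$ norm of $u$ on $\{|z-y|\le2,\ h(z)\le x\le H_0\}$ is at most $C[u]_y$, and
\begin{equation}\label{bysurf}[u]\le C\M\big(\tau(u)+|f|\big).\end{equation}
\item There is a deterministic finite partition of $Q_0\times(H,D)$ into boxes with the following property. If $e_{y,i}$ are the indicator functions of their translates by $y$, and $\pi_y(u)=\sum_i|\jb{e_{y,i},u}|$, then
\begin{equation}\label{bybox}[u]\le C\M\big(\pi(u)+|f|\big).\end{equation}
\end{enumerate}
\end{prop}

The next result is a finite version of Hadamard's variational formula. It compares two solutions without linearizing either of them, so it remains useful near a resonance.

\begin{prop}\label{two}
Let $h$ and $h'$ have the same background and differ only in the coefficients $\omega_{jm_1},\dots,\omega_{jm_N}$ of one level $j$. Put $z_l=2^{-j}m_l$ and $t_l=\omega_{jm_l}-\omega'_{jm_l}$. Let $w$ and $u'$ be outgoing solutions for $h$ and $h'$, with submerged sources $f_1$ and $f_2$ and the same $\kappa\in\overline{\mathcal K}$. Then
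\begin{equation}\label{twoid}
\jb{f_1,u'}-\jb{f_2,w}=\epsilon\,2^{-(\sigma+d)j}\sum_{l=1}^Nt_l\Big(J(z_l)F_w(z_l)F_{u'}(z_l)+O\big(2^{-\alpha j}[w]_{z_l}[u']_{z_l}\big)\Big),
\end{equation}
where $J=1+|\nabla h|^2$. The implied constant does not depend on $j$ or $N$.
\end{prop}

\section{Coupling with the Radiating Waves}\label{s3}

In this section $\kappa\in\mathcal K$, the background is frozen, and probabilities refer to the ripples.

Fix a function $b$ such that $\hat b$ is supported in $\{|\xi|<k_1/2\}$, belongs to the Gevrey class of order $20/19$, and satisfies $\hat b(0)\ne0$. Then $|b(z)|\le C\exp(-c|z|^{0.95})$. We measure the radiation leaving the water near $m\in\Z^d$ by
\[\beta_m(u)=\jb{b(\cdot-m),u_D}.\]
Since $\mathrm{Re}\,\mu\ge c$ on the support of $\hat b$, these coefficients are controlled by the energy flux:
\begin{equation}\label{flux}
\sum_m|\beta_m(v)|^2\le-C\,\mathrm{Im}\,\af_\kappa(v,\bar v)\qquad\text{for all }v\in\V.
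\end{equation}

By reciprocity, a patch of the surface radiates if it can be illuminated from the bottom. Fix an integer $P$ such that $\hat b$ has no zero on $[-\pi/P,\pi/P]^d$. For an integer $\ell$, consider the beams
\[\Gl=\Big\{g=\sum_{|m|_\infty\le\ell}c_m\,b(\cdot-Pm)\Big\},\qquad w_g=\Res_\kappa(g\,\delta_D).\]
We write $\|g\|$ for the $L^2$ norm. Plancherel's formula gives $\sum|c_m|^2\le C\|g\|^2$. Hence $\dim\Gl=(2\ell+1)^d$, and
\begin{equation}\label{beam}
\sum_m|c_m|\le C\ell\|g\|,\qquad \sum_y\jb y^2\|g\|_{L^2(Q_y)}\le C\ell^3\|g\|.
\end{equation}

Resonances excited by a beam may cancel it on a given patch. The first proposition shows that, with overwhelming probability, many beams excite no strong resonance.

\begin{prop}\label{few}
For $\ell$ large, with probability at least $1-e^{-\ell^{d+1}/2}$, there is a subspace of $\Gl$ of dimension $\ell^d$ whose elements satisfy
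\begin{equation}\label{tame}
[w_g]_z\le e^{2\ell}\jb z^2\|g\|\qquad\text{for all }z\in\R^d.
\end{equation}
\end{prop}

This plays the role of Minami's estimate \cite{minami}. The fine levels of a multiscale expansion were used to separate points, in another setting, by Chulaevsky \cite{chul}. The second proposition is deterministic, and says that such beams reach every patch.

\begin{prop}\label{reach}
Let $\rho>0$ and $\ell\ge\ell_0(\rho)$. If $g\in\Gl$ satisfies \eqref{tame}, then for every ball $B\subset Q_0$ of radius $\rho$,
\[\sup_B|F_{w_g}|\ge e^{-\ell^{d+1/2}}\|g\|.\]
\end{prop}

What matters is that $d+1/2<d+1$. A competition of this kind between unique continuation and probability appears in the work of Bourgain and Kenig \cite{bk}. Here it gives all moments in the following estimate.

\begin{thm}\label{obs}
Let $f$ be a submerged source and $u=\Res_\kappa f$. There are random variables $K_y\ge1$ such that
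\begin{equation}\label{obsineq}
\|u\|_y\le K_y\sum_{m\in\Z^d}\jb{y-m}^{-10}\big(|\beta_m(u)|+|f|_m\big)\qquad\text{for all }y\in\Z^d,
\end{equation}
and $\E K_y^p\le C_p$ for every $p<\infty$. The constant $C_p$ does not depend on $y$, $f$, $\kappa\in\mathcal K$ or the background.
\end{thm}

\section{Long-Range Propagation}\label{s4}

\subsection{Decay Estimates}

Inequalities \eqref{flux} and \eqref{obsineq} together replace the coercivity of an absorbing medium. We combine them with commutator estimates for $\Lambda$, which were used for non-guiding rough surfaces by Chandler-Wilde and Elschner \cite{ce}.

\begin{thm}\label{decay}
Let $f$ be a submerged source of norm at most $1$, supported in $Q_0\times\R$. For all $s<1$, $p<\infty$ and $\kappa,\kappa'\in\overline{\mathcal K}$, uniformly in the background,
\[\E\|\jb z^s\Res_\kappa f\|_\V^p\le C_{s,p},\qquad \E\|\Res_\kappa f-\Res_{\kappa'}f\|_\V^p\le C_p|\kappa-\kappa'|^{p/8}.\]
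\end{thm}

We use the following terminology for random variables $Z$ depending on a large parameter $L$. We write $Z\prec L^a$ if $\|Z\|_{L^p(\PP)}\le C_{p,\delta}L^{a+\delta}$ for all $p<\infty$ and $\delta>0$. We call $Z$ \emph{negligible} if for every $p<\infty$ there are $C,\delta>0$ with $\|Z\|_{L^p(\PP)}\le CL^{-\delta}$. These bounds are always uniform in the other parameters. By interpolation, if $Z\prec1$ it suffices to check negligibility for $p=2$.

\subsection{Grazing Waves}

From now on $k>0$ is fixed and $\Res=\Res_k$. Formally, $\Psi_\theta=\Res(e^{ik\theta\cdot z}\delta_D)$. For $d=2$ the decay $r^{-2}$ is not integrable, so this definition requires cancellations.

We call \emph{$L$-wave} a function $Ae^{i\Phi}$ on $\R^d$ such that $A$ is supported in a ball of radius $CL$ and $|A|+L|\nabla A|\le C$. The phase is either $\Phi=k\theta\cdot z$, or $\Phi=k|z-z_0|$ with $z_0$ at distance at least $cL$ from the support of $A$.

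\begin{prop}\label{shell}
Let $f$ be a submerged source of bounded norm, supported in $\{|z-z_f|\le C\}$. If $\phi$ is an $L$-wave supported in the shell $\{cL\le|z-z_f|\le CL\}$, then $\jb{\phi,(\Res f)_D}$ is negligible.
\end{prop}

Fix a smooth cut-off $0\le\chi\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Put $\Psi^L_\theta=\Res\big(\chi(z/L)e^{ik\theta\cdot z}\delta_D\big)$ and $\gamma_Y=(u_Y)_D$.

\begin{prop}\label{graze}
There is a field $\Psi_\theta$ such that $[\Psi_\theta^L-\Psi_\theta]_y$ is negligible for $|y|\le L/2$. It has properties 1 and 2 of Theorem \ref{main}. For $Y\in\R^d\times I$, the difference
\begin{equation}\label{psidef}
\Psi_\theta(Y)-\int\chi\Big(\frac{z-z_Y}{L}\Big)e^{ik\theta\cdot z}\gamma_Y(z)\,dz
\end{equation}
is negligible, and $\theta\mapsto\Psi_\theta(Y)$ is continuous in every $L^p(\PP)$, $p<\infty$.
\end{prop}

Theorem \ref{main} is then obtained by cutting the waveguide between the source and the receiver. To leading order the wave crosses the cut once, through the bottom.

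\section*{Conclusion}

We have shown that the long-range field of a lossless random waveguide is a lateral wave, of order $r^{-3/2}$ in two dimensions and $r^{-2}$ in three. Guiding and multiple scattering affect only the two factors $\Psi_\theta(X)$ and $\Psi_{-\theta}(Y)$. The proof uses the boundedness of the surface and the presence of independent ripples at all small scales. As in the wave equation studied in \cite{gomez2}, there is no density contrast. Our constants depend on $\epsilon$ and on the frequency, and we have not estimated the range at which \eqref{law} takes over from the exponential regime.

\section{Appendix}

\subsection{Preliminary Results}

\paragraph{Unique continuation.} The Carleman estimate of \cite[Lemma 3.15]{bk} provides a radial weight with $|X|/C_1\le\varrho(X)\le C_1|X|$ such that
\[\lambda^3\int\varrho^{-1-2\lambda}|v|^2\le C\int\varrho^{2-2\lambda}|\Delta v|^2\]
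for $\lambda\ge C$ and $v$ compactly supported in the punctured unit ball. Let $C_0=4C_1^2$ and $0<\rho<R$. If $|\Delta W|\le C|W|$ in the ball $B_{C_0R}$, then
\begin{equation}\label{3b}
\|W\|_{L^2(B_R)}\le(CR/\rho)^{2\lambda}\|W\|_{L^2(B_\rho)}+C2^{-\lambda}\|W\|_{L^2(B_{C_0R})}\quad\text{for }\lambda\ge C(1+R^{4/3}).
\end{equation}
To see this, rescale $B_{C_0R}$ to the unit ball and put $\rho'=\rho/(C_0R)$. Apply the Carleman estimate to $W$ times a cut-off equal to $1$ for $\rho'/2\le|X|\le1/2$ and supported in $\rho'/4\le|X|\le3/4$. The potential is absorbed when $\lambda^3\ge CR^4$, and the derivatives of the cut-off are handled by Caccioppoli's inequality.

We also use propagation of smallness (see \cite{arrv}). Let $U$ be bounded, open and connected, let $U_0\subset U$ be open and nonempty, and let $U_1\Subset U$. There are $C$ and $\vartheta\in(0,1)$ such that for all $v\in H^1(U)$,
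\begin{equation}\label{ps}
\|v\|_{H^1(U_1)}\le CS^\vartheta\big(S+\|v\|_{L^2(U)}\big)^{1-\vartheta},\qquad S=\|v\|_{L^2(U_0)}+\|(\Delta+\kappa^2n^2)v\|_{H^{-1}(U)}.
\end{equation}
This holds for complex $\kappa$ by the usual argument. On a small ball the Dirichlet problem is coercive, so the source can be subtracted. Optimizing $\lambda$ in \eqref{3b} gives a H\"older three-ball inequality, which is iterated along chains of balls.

\paragraph{Interpolation bases.} Consider an $N$-dimensional space of continuous functions on a compact set, or of continuous functions on $\R^d$ vanishing at infinity. Choose points $z_1,\dots,z_N$ which maximize the modulus of the evaluation determinant. Cramer's rule gives a basis such that
\begin{equation}\label{auer}
F_i(z_l)=\delta_{il},\qquad \sup|F_i|=1.
\end{equation}

\paragraph{Thin events.} Fix $N$ of the ripple coefficients and an event $\mathcal A$. Suppose that whenever two elements of $\mathcal A$ differ only in these coefficients, the differences satisfy $|t_l|\le\varsigma_l$. Since the density is bounded, Fubini's theorem gives
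\begin{equation}\label{thin}
\PP(\mathcal A)\le\prod_{l=1}^NC\varsigma_l.
\end{equation}
The events used below are projections of Borel sets, hence measurable for the completed measure.

\paragraph{The kernel of $\Lambda$.} Let $G_0(|X|)$ be the outgoing fundamental solution in $\R^{d+1}$. Its Fourier transform in $z$ is $ie^{i\mu|x|}/(2\mu)$. Differentiating twice in $x$ shows that the convolution kernel of $\Lambda$ is $\Lambda(z)=-2G_0'(|z|)/|z|$ for $z\neq0$. Here $G_0(r)=\frac i4H_0^{(1)}(\kappa r)$ for $d=1$ and $G_0(r)=e^{i\kappa r}/(4\pi r)$ for $d=2$. Hence $|\Lambda(z)|\le C|z|^{-1-d/2}$ for $|z|\ge1$. For $\kappa=k$,
\begin{equation}\label{kernel}
\Lambda(z)=\frac{e^{ik|z|}}{|z|^{1+d/2}}\,q(|z|),\qquad q(r)=\Big(\frac k{2\pi i}\Big)^{d/2}+O(r^{-1}),\qquad q'(r)=O(r^{-2}).
\end{equation}

\paragraph{Commutators.} Let $\zeta(z)$ be a fixed smooth cut-off, translated and dilated to the scale $L\ge1$. Put
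\[\cf_\zeta(u,v)=\af_\kappa(\zeta u,v)-\af_\kappa(u,\zeta v)=\int_{x<D}\nabla\zeta\cdot(u\nabla v-v\nabla u)-\jb{[\Lambda,\zeta]u_D,v_D}.\]
Two numbers in the first quadrant satisfy $|\mu-\mu'|^2\le|\mu^2-\mu'^2|$. Together with the boundedness of $\nabla\mu$ at infinity, this gives
\begin{equation}\label{holder}
|\mu(\xi+\xi')-\mu(\xi)|\le C(|\xi'|^{1/2}+|\xi'|),\qquad |\mu_\kappa(\xi)-\mu_{\kappa'}(\xi)|\le C|\kappa-\kappa'|^{1/2}.
\end{equation}
Writing $\zeta$ as a Fourier integral, we obtain
\begin{equation}\label{comm}
|\cf_\zeta(u,v)|\le CL^{-1/2}\|u\|_\V\|v\|_\V.
\end{equation}
If $\zeta$ is constant near the support of $u$ or near that of $v$, then
\begin{equation}\label{commker}
-\cf_\zeta(u,v)=\iint v_D(y')\,\Lambda(y'-y)\big(\zeta(y)-\zeta(y')\big)\,u_D(y)\,dy\,dy'.
\end{equation}

\subsection{Proof of Proposition \ref{local}}

By interior regularity, $u$ and $\partial_xu$ are bounded by $C[u]_z$ on the plane $x=D+1$. Let $\psi(\xi)$ be a smooth cut-off equal to $1$ for $|\xi|\le4k_2$. For $s=x-D-1\ge1$,
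\[\hat u(\xi,x)=\big(\psi\cos(\mu s)+(1-\psi)e^{i\mu s}\big)\hat u(\xi,D+1)+\psi\,\frac{\sin(\mu s)}\mu\,\partial_x\hat u(\xi,D+1).\]
The functions $\cos(\mu s)$ and $\sin(\mu s)/\mu$ are entire in $\xi$. Both multipliers, and their $s$-derivatives, are therefore Schwartz functions with seminorms $O(e^{Cs})$. This proves point 1. In particular, the $H^1$ norm of $u$ on a ball of fixed radius about $(y,0)$ is at most $C[u]_y$.

Let $f$ be submerged. Then $\Delta u=-\kappa^2n^2u$ in $\{h<x<H\}$. Local boundedness and $C^{1,\alpha}$ boundary regularity \cite[Sections 8.10--8.11]{gt} give the first assertion of point 2. Green's formula then shows that for all $v\in H^1(\{x<D\})$, not necessarily vanishing on the surface,
\begin{equation}\label{jump}
\af_\kappa(u,v)=\jb{f,v}-\int J(z)F_u(z)\,v(z,h(z))\,dz.
\end{equation}
Apply \eqref{ps} in a large box about $(y,0)$, with $U_0$ above the surface, where $u=0$. By \eqref{jump} and the trace theorem, $S\le C\M(\tau+|f|)_y$. Young's inequality gives, for any $\delta>0$,
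\[\|u\|_y\le\delta[u]_y+C_\delta\M(\tau+|f|)_y.\]
We apply $\M$ and take $\delta$ small. Since $[u]_y<\infty$, this proves \eqref{bysurf}.

For point 3, Caccioppoli's inequality bounds $\|u\|_y$ by $C\M|f|_y$ plus a multiple of the $L^2$ norm of $u$ on a larger box. By Poincar\'e's inequality, the layer $h<x<h+\delta$ contributes at most $C\delta[u]_y$ to this norm. The rest of the box in $\mathcal O$ is covered by $C_\delta$ vertical cylinders of radius $c\delta$, whose slight enlargements lie in $\mathcal O$. In each enlarged cylinder $U$ we apply \eqref{ps} with $U_0=U\cap\{H<x<D\}$. This yields
\[\|u\|_y\le C\delta[u]_y+C_\delta\big(\|u\|_{L^2(\{|z-y|\le C,\ H<x<D\})}+\M|f|_y\big).\]
If the boxes of the partition have diameter at most $\delta'$, the last $L^2$ norm is at most $C\delta'[u]_y+C_{\delta'}(\M\pi)_y$. We choose $\delta$ and then $\delta'$ small, and conclude as before. \qed

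\subsection{Proof of Proposition \ref{two}}

We compute $\af_\kappa(w,u')$ by \eqref{jump} in the two possible ways, and find
\[\jb{f_1,u'}-\jb{f_2,w}=\int\Big(JF_w\,u'(z,h(z))-J'F_{u'}\,w(z,h'(z))\Big)dz.\]
Each solution vanishes above its own surface. By Proposition \ref{local},
\[u'(z,h)=(h-h')_+\big(F_{u'}+O(|h-h'|^\alpha[u']_z)\big),\qquad w(z,h')=(h'-h)_+\big(F_w+O(|h-h'|^\alpha[w]_z)\big).\]
The bumps of level $j$ have bounded overlap, so $|h-h'|\le C2^{-j}$ and $|J-J'|\le C2^{-\alpha j}$. The integral is therefore $\int(h-h')\Theta\,dz$, where $\Theta=JF_wF_{u'}+O(2^{-\alpha j}[w]_z[u']_z)$. Insert $h-h'=\epsilon2^{-\sigma j}\sum_lt_l\varphi(2^j(z-z_l))$. The H\"older continuity of $J$, $F_w$ and $F_{u'}$ on the support of each bump gives \eqref{twoid}. \qed

\subsection{Proof of Proposition \ref{few}}

Put $N=\ell^d$, $\tilde F_g=\jb z^{-2}F_{w_g}$ and $\|g\|_*=\sup|\tilde F_g|$. The functions $\tilde F_g$ are continuous and vanish at infinity. By \eqref{bysurf},
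\begin{equation}\label{star}
[w_g]_z\le C\jb z^2(\|g\|_*+\|g\|).
\end{equation}
Let $\mathcal A$ be the event that $\|g\|_*\ge e^\ell\|g\|$ on some $N$-dimensional subspace of $\Gl$.

Outside $\mathcal A$ the conclusion holds. Indeed, let $N'=\dim\Gl\ge2N$. Applying \eqref{auer} to the space of all the $\tilde F_g$, we obtain a Hermitian seminorm which is equivalent to $\|\cdot\|_*$ within a factor $\sqrt{N'}$. We diagonalize it with respect to $\|\cdot\|$. Outside $\mathcal A$, fewer than $N$ of its singular values exceed $\sqrt{N'}e^\ell$. So $\|g\|_*\le N'e^\ell\|g\|$ on a subspace of dimension $N$, and \eqref{star} gives \eqref{tame}.

It remains to estimate $\PP(\mathcal A)$. On $\mathcal A$, apply \eqref{auer} to the subspace in question. We obtain $g_1,\dots,g_N$ with $\|g_i\|_*=1$. By \eqref{star} and Proposition \ref{local}, the $\tilde F_{g_i}$ have bounded H\"older norms. Let $j$ be the least integer with $2^{-\alpha j}\le\ell^{-3}$, and move the interpolation points to nearest points $z_l\in2^{-j}\Z^d$. Then
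\begin{equation}\label{ev1}
\|g_i\|\le e^{-\ell},\qquad[w_{g_i}]_z\le C\jb z^2,\qquad|\tilde F_{g_i}(z_l)-\delta_{il}|\le C\ell^{-3}.
\end{equation}
In particular the $z_l$ are distinct.

For fixed $z_1,\dots,z_N$, let $\mathcal A(z_1,\dots,z_N)$ be the event that some $g_1,\dots,g_N\in\Gl$ satisfy \eqref{ev1}. Take two of its elements which differ only in the coefficients of level $j$ at these points, with beams $g_i$ and $g_i'$. Apply \eqref{twoid} to $w_{g_i}$ and $w'_{g_i'}$. By \eqref{beam} the left side is $O(\ell^3e^{-\ell})$. Therefore
\[\Big|\sum_lt_l\jb{z_l}^4\big(J(z_l)\delta_{il}+O(\ell^{-3})\big)\Big|\le\ell^Ce^{-\ell}\qquad(1\le i\le N).\]
Since $J\ge1$ and $N\le\ell^2$, this system is diagonally dominant, and $|t_l|\le\ell^Ce^{-\ell}\jb{z_l}^{-4}$. By \eqref{thin} and a union bound,
\[\PP(\mathcal A)\le\Big(\ell^Ce^{-\ell}\sum_{z\in2^{-j}\Z^d}\jb z^{-4}\Big)^N\le e^{-\ell N/2}\]
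for $\ell$ large. \qed

\subsection{Proof of Proposition \ref{reach}}

Let $\|g\|=1$, write $s=x-D$, and put
\[v=w_g+\mathbf 1_{s>0}\,\frac{\sin(\mu s)}\mu\,g.\]
The second term cancels the source, so $v$ solves the homogeneous equation in $\mathcal O$, and $F_v=F_{w_g}$. By \eqref{tame} and Proposition \ref{local},
\begin{equation}\label{up}
\|v\|_{H^1(B(X,1))}\le Ce^{2\ell+C|x|}\jb z^2.
\end{equation}
The same bound holds for $|v|+|\nabla v|$ when $x\ge D+2$.

\paragraph{A lower bound in the bottom.} Let $\phi=e^{i\mu s}\bar g$. For $s>0$ we have $(\partial_x-i\mu)v=e^{-i\mu s}g$, and so
\[\int(\phi\,\partial_xv-v\,\partial_x\phi)\,dz=\|g\|^2=1.\]
The symbol $e^{i\mu s}$ is holomorphic and $O(e^{Cs})$ in a fixed complex neighborhood of the support of $\hat b$. At $s=\ell$, the Gevrey regularity of $\hat b$ thus gives
\[|\phi|+|\partial_x\phi|\le\exp\big(C\ell-c(|z|-C\ell)_+^{0.95}\big).\]
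Since $1.1\times0.95>1$, the region $|z|\ge\ell^{1.1}$ contributes $o(1)$ to the integral. By interior regularity, there is a point $X_1=(z_1,D+\ell)$ with
\begin{equation}\label{low}
|z_1|\le\ell^{1.1},\qquad\|v\|_{L^2(B(X_1,1))}\ge e^{-C\ell}.
\end{equation}

Let $z_0$ be the center of $B$ and $X_0=(z_0,D+2)$. We claim that
\begin{equation}\label{mid}
\|v\|_{L^2(B(X_0,\rho/2))}\ge\begin{cases}\exp(-C_\rho\,\ell^{22/15}\log\ell)&\text{if }d=1,\\ \exp(-C_\rho\,\ell^{12/5})&\text{if }d=2.\end{cases}
\end{equation}
Apply \eqref{ps} in $B\times(-H_0-2,D+4)$, with $U_0$ above the surface. It bounds the left side of \eqref{mid} by $C_\rho e^{C\ell}(\sup_B|F_v|)^\vartheta$. Since $22/15<3/2$ and $12/5<5/2$, the claim implies the proposition.

\paragraph{The case $d=1$.} As in \cite{gomez2}, we flatten the surface conformally. Let $\psi$ be the harmonic function in $\mathcal O$ which vanishes on the surface and satisfies $|\psi-x|\le H_0$. It is positive, so it is the imaginary part of a conformal map of $\mathcal O$ onto the upper half-plane. Boundary regularity gives $|\nabla\psi|\le C$. Harnack's inequality and Hopf's lemma in $C^{1,\alpha}$ domains \cite{widman} give $\partial_x\psi\ge c$ on the surface, hence in $\mathcal O$ by the maximum principle. The conformal map is thus bi-Lipschitz, with uniform constants.

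Transport $v$ to the half-plane and extend it by odd reflection. We obtain a function $W$ on $\R^2$ with $|\Delta W|\le C|W|$. Apply \eqref{3b} about the image of $X_0$, with inner radius $c\rho$, $R=C\ell^{1.1}$ and $\lambda=CR^{4/3}$. By \eqref{up} the last term is at most $2^{-\lambda}e^{CR}$, which is much smaller than the lower bound \eqref{low}. This proves \eqref{mid}.

\paragraph{The case $d=2$.} The function $U(X,t)=e^{\kappa t}v(X)$ is harmonic in $\{x>D\}\subset\R^4$. Consider the ball of radius $R=10\ell^{1.2}$ in this half-space which is tangent to its boundary at $(z_0,D,0)$. The $L^2$ norm of $U$ on it is at most $e^{CR}$. Rescale it to the unit ball. Let $p_0$ be the image of $(X_0,0)$, and let $p$ be the image of any point within distance $2$ of $(X_1,0)$. Then
\[2/R\le1-|p_0|^2\le4/R,\qquad1-|p|^2\ge\ell/R,\qquad|p-p_0|^2\le C\ell^{2.2}/R^2.\]
A M\"obius automorphism $T$ of the unit ball with $T(p_0)=0$ satisfies
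\[\frac{|T(p)|^2}{1-|T(p)|^2}=\frac{|p-p_0|^2}{(1-|p|^2)(1-|p_0|^2)}.\]
Hence $|T(p)|\le r_2:=1-c\ell^{-1.2}$. The same formula shows that the ball of radius $r_1=c\rho$ about $0$ corresponds to points within distance $\rho/2$ of $(X_0,0)$.

The Kelvin transform $\tilde U=|(T^{-1})'|\,U\circ T^{-1}$ is harmonic \cite{axler}, and the conformal factor $|(T^{-1})'|$ lies between $R^{-C}$ and $R^C$. Let $\mathcal I(r)=\|\tilde U\|_{L^2(B_r)}$. The expansion in spherical harmonics shows that $\log\mathcal I$ is convex in $\log r$. Thus
\[e^{-C\ell}\le\mathcal I(r_2)\le\mathcal I(r_1)^{\vartheta}\,\mathcal I(1)^{1-\vartheta}\le\mathcal I(r_1)^\vartheta e^{CR},\qquad\vartheta=\frac{\log r_2}{\log r_1}\ge c_\rho\ell^{-1.2}.\]
It follows that $\mathcal I(r_1)\ge\exp(-C_\rho\ell^{2.4})$, which gives \eqref{mid}. \qed

\subsection{Proof of Theorem \ref{obs}}

Fix $\delta\in(0,1)$, on which constants may depend. Put
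\[N=\ell^d,\qquad E=e^{\ell^{d+1/2}},\qquad\Gamma_\ell=e^{\ell^{d+3/4}}.\]
We first show that for $\ell\ge\ell_0(\delta)$ the inequality
\begin{equation}\label{key}
\tau_y(u)\le\delta[u]_y+\Gamma_\ell\max_{|m-y|_\infty\le P\ell}|\beta_m(u)|
\end{equation}
fails with probability at most $2e^{-\ell^{d+1}/2}$. By translating the background and the source, we may take $y=0$.

Suppose that \eqref{key} fails and that the conclusion of Proposition \ref{few} holds. Write $\tau=\tau_0(u)>0$. Since $[u]_0\le\tau/\delta$, the H\"older norm of $F_u$ on $Q_0$ is at most $C\tau$. So $|F_u|\ge\tau/2$ on a closed ball $B\subset Q_0$ of radius $\rho=\rho(\delta)$.

By Proposition \ref{reach}, the map $g\mapsto F_{w_g}|_B$ is injective on the subspace of Proposition \ref{few}. Apply \eqref{auer} to its image. The resulting beams satisfy $\|g_i\|\le E$, and hence $[w_{g_i}]_0\le E^2$ by \eqref{tame}. Let $j$ be the least integer with $2^{-\alpha j}\le E^{-3}$, and move the interpolation points to nearest points $z_l\in2^{-j}\Z^d\cap Q_0$. Then
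\begin{equation}\label{ev2}
\|g_i\|\le E,\qquad[w_{g_i}]_0\le E^2,\qquad|F_{w_{g_i}}(z_l)-\delta_{il}|\le C/E,\qquad|F_u(z_l)|\ge\tau/3.
\end{equation}
Again the $z_l$ are distinct. For fixed $z_1,\dots,z_N$, consider the event that \eqref{key} fails and that \eqref{ev2} holds for some $g_1,\dots,g_N\in\Gl$.

Take two elements of this event which differ only in the coefficients of level $j$ at the points $z_l$. Let $u$ and $u'$ be the two solutions with source $f$, labeled so that $\tau\le\tau'$. Let $g_i$ be the beams of the first element. Apply \eqref{twoid} to $w_{g_i}$ and $u'$. By the symmetry of $\af_\kappa$ we have $\jb{f,w_{g_i}}=\jb{g_i,u_D}$, so the left side is $\jb{g_i,u_D'-u_D}$. By \eqref{beam} and the failure of \eqref{key}, its modulus is at most $C\ell E\tau'/\Gamma_\ell$. On the right side we use \eqref{ev2} and $[u']_0\le\tau'/\delta$. We obtain
\[\epsilon\,2^{-(\sigma+d)j}\Big(\frac{\tau'}3|t_i|-\frac{C\tau'}E\sum_l|t_l|\Big)\le\frac{C\ell E\tau'}{\Gamma_\ell}\qquad(1\le i\le N).\]
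The factor $\tau'$ cancels, and $N/E$ is small. Hence $\max|t_l|\le E^C/\Gamma_\ell$. There are at most $E^{CN}$ choices of the points. By \eqref{thin}, the union of these events has probability at most $(E^C/\Gamma_\ell)^N\le e^{-\ell^{d+1}}$. Together with Proposition \ref{few}, this proves the assertion about \eqref{key}.

Let $\ell_y$ be the least $\ell\ge\ell_0$ for which \eqref{key} holds, and let $K'_y=(C\ell_y)^{11}\Gamma_{\ell_y}$. Since $d+3/4<d+1$, all moments of $K'_y$ are bounded. We have $\tau\le\delta[u]+K'\M|\beta|$. Insert this in \eqref{bysurf}, whose constant does not depend on $\delta$. For $\delta$ small we get
\[[u]\le C\M\big(K'\M|\beta|+|f|\big).\]
This implies \eqref{obsineq} with $K_y=C\sup_{y'}\jb{y-y'}^{-1}K'_{y'}$. For $p>d$, the $p$th moment of this supremum is bounded by the convergent sum of the $p$th moments. \qed

\subsection{Proof of Theorem \ref{decay} and Proposition \ref{exist}}

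We freeze the background and first take $\kappa,\kappa'\in\mathcal K$.

\paragraph{The weighted bound.} Let $u=\Res_\kappa f$. By \eqref{flux} and \eqref{obsineq},
\[\|\beta(u)\|_{\ell^2}^2\le C|\jb{f,\bar u}|\le C\|u\|_0\le CK_0(\|\beta(u)\|_{\ell^2}+1).\]
Thus $\|\beta(u)\|_{\ell^2}\le CK_0$. For $L=1,2,4,\dots$, let $U_L$ be the $H^1$ norm of $u$ on $\{L\le\jb z\le2L,\ x<D\}$. Since $\max_{|y|\le CL}K_y\prec1$, \eqref{obsineq} gives $U_L\prec1$.

Suppose that $U_L\prec L^{-s}$ for some $s\in[0,1)$. Let $\zeta$ be a cut-off at scale $L$, equal to $1$ for $L/4\le|z|\le8L$ and supported in $L/8\le|z|\le16L$. For $L$ large $\zeta f=0$, so
\[\af_\kappa(\zeta u,\zeta\bar u)=\cf_\zeta(u,\zeta\bar u).\]
We split the first argument of $\cf_\zeta$ into smooth dyadic pieces of scales $L'$. Each piece is estimated by \eqref{comm}. When $L'/L$ is very small or very large, we may instead use \eqref{commker}, whose kernel has Hilbert--Schmidt norm at most $C\min(L'/L,L/L')$ because $d\le2$. With \eqref{flux}, this gives
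\[\|\beta(\zeta u)\|_{\ell^2}^2\le C\|\zeta u\|_\V\sum_{L'}\min\Big(L^{-1/2},\frac{L'}L,\frac L{L'}\Big)U_{L'}\prec L^{-s}L^{-(1+s)/2}.\]
For $L/2\le|m|\le4L$, the rapid decay of $b$ gives $\beta_m(u)-\beta_m(\zeta u)\prec L^{-10}$. In \eqref{obsineq}, the source and the other values of $m$ contribute $\prec L^{-2}$ to $U_L$. Hence
\[U_L\prec L^{-(1+3s)/4}.\]
The iterates of $s\mapsto(1+3s)/4$ tend to $1$. Therefore $U_L\prec L^{-1}$, which is the first estimate.

\paragraph{Dependence on $\kappa$.} Let $v=\Res_\kappa f-\Res_{\kappa'}f\in\V$ and $t=|\kappa-\kappa'|^{1/2}$. We may assume $t\le1$. By \eqref{holder}, $v$ is an outgoing solution for $\kappa$ with a source of norm at most $Ct\|\Res_{\kappa'}f\|_\V$. It follows that $\jb{e_{y,i},v}=\af_\kappa(v,\Res_\kappa e_{y,i})$ is $O(t)$ in every $L^p(\PP)$. We use this bound for $|y|\le L$, and the weighted bound with $s=1/2$ for $|y|>L$. Then \eqref{bybox} shows that $\|v\|_\V$ is $O(Lt+L^{-1/2})$ in $L^p(\PP)$. The choice $L=t^{-1/2}$ gives the second estimate.

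\paragraph{The limit $\eta\to0$.} The map $\kappa\mapsto\Res_\kappa f$ is continuous from $\mathcal K$ to $H^1(\{x<D\})$. By Kolmogorov's criterion it is almost surely uniformly continuous, and so it extends to $\overline{\mathcal K}$. By \eqref{holder} the boundary values are outgoing solutions. Fatou's lemma extends both estimates to them. Any compactly supported submerged source is a finite sum of sources supported in single columns, and countably many intervals $[k_1,k_2]$ cover $(0,\infty)$. This proves existence.

Almost surely, all the $\Res_ke_{y,i}$ exist for all $k$. If $v$ is an outgoing solution with zero source, then $\jb{e_{y,i},v}=\af_k(v,\Res_ke_{y,i})=0$, and $v=0$ by \eqref{bybox}. \qed

\subsection{Proof of Proposition \ref{shell}}

We may take $z_f=0$. Let $u=\Res f$. Theorem \ref{decay} has the following consequences for $d\le2$.
\begin{enumerate}
\item[(a)] The $H^1$ norm of $u$ on $\{|z|\ge cL,\ x<D\}$ is $\prec L^{-1}$.
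\item[(b)] We have $\int_{|y|\le CL}|u_D|\prec1$. If $Z(y)$ is negligible uniformly in $y$, then $\int_{|y|\le CL}|u_D(y)Z(y)|\,dy$ is negligible.
\item[(c)] If $\phi$ is bounded and supported in a ball of radius $CL$, then $\|\Res(\phi\delta_D)\|_\V\prec L^{d/2}$.
\end{enumerate}
For (b), use the Cauchy--Schwarz inequality with the weight $\jb y^{2s}$, $s$ close to $1$, and then the inequalities of H\"older and Minkowski. For (c), write $\Res(\phi\delta_D)=\sum_mw_m$, where $w_m=\Res(\mathbf 1_{Q_m}\phi\delta_D)$. There are $O(L^d)$ terms, and
\[\Big|\sum_mw_m\Big|^2\le CL^{2-2s}\sum_m\jb{z-m}^{2s}|w_m|^2.\]
The same inequality holds for the gradients.

For $d=1$, (a) gives $\jb{\phi,u_D}\prec L^{-1/2}$, and the proof is complete. Let $d=2$.

\paragraph{A bilinear estimate.} Let $w=\Res(\phi\delta_D)$, $L'\ge L$ and $|y|\le CL$. Let $\phi'$ be an $L'$-wave with phase $k|z-y|$, supported where $cL'\le|z-y|\le CL'$. We claim that
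\begin{equation}\label{bil}
\|\jb{\phi',w_D}\|_{L^p(\PP)}\le C_{p,\delta}L^2L'^{\,\delta},\qquad\text{and}\qquad\|\jb{\phi',w_D}\|_{L^2(\PP)}\le CL^{1.9}\ \text{ if }L'\le L^{1.1}.
\end{equation}
Put $Z(z,\nu)=G((z+\nu,D),(z,D))$. This is defined by \eqref{green} with $D+1$ in place of $D$. We have
\[\jb{\phi',w_D}=\iint\phi'(z+\nu)\,Z(z,\nu)\,\phi(z)\,dz\,d\nu,\]
since this holds for $\eta>0$ and passes to the limit by Theorem \ref{decay}. The singularity of $\mathcal N_Y$ is integrable on a plane. As in (b), we get uniformly in $z$
\begin{equation}\label{zint}
\Big\|\int_{|\nu|\le CL'}|Z(z,\nu)|\,d\nu\Big\|_{L^p(\PP)}+\int_{|\nu|\le CL'}\|Z(z,\nu)\|_{L^2(\PP)}\,d\nu\le C_{p,\delta}L'^{\,\delta}.
\end{equation}
This proves the first bound in \eqref{bil}.

For the second we use stationarity, $Z(z+m,\nu)=Z(z,\nu)\circ T_m$. Fix $z\in Q_0$ and $\nu$, and put $a_m=\phi'(z+m+\nu)\phi(z+m)$. The spectral theorem for the unitary group induced by $(T_m)$ gives
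\begin{equation}\label{spec}
\Big\|\sum_ma_mZ(z+m,\nu)\Big\|_{L^2(\PP)}\le\|Z(z,\nu)\|_{L^2(\PP)}\ \sup_\xi\Big|\sum_ma_me^{i\xi\cdot m}\Big|.
\end{equation}
Cover the support of $(a_m)$ by $O(L^{0.6})$ disjoint squares of side $L^{0.7}$, each meeting this support. On each square the amplitude is constant up to $O(L^{-0.3})$. The total phase $\Theta$ is a sum of convex functions. It satisfies $cL^{-1.1}\le\Delta\Theta\le C/L$, and its third derivatives are $O(L^{-2})$. Its Hessian therefore varies by $O(L^{-1.3})$ on the square. So one of $\partial_1^2\Theta$ and $\partial_2^2\Theta$ stays in an interval $[\lambda,2\lambda]$ with $cL^{-1.1}\le\lambda\le C/L$.

Van der Corput's test \cite[Theorem 5.9]{titch} bounds the sum of $e^{i\Theta}$ along each row in that direction by $C(L^{0.7}\lambda^{1/2}+\lambda^{-1/2})\le CL^{0.55}$. The supremum in \eqref{spec} is thus $O(L^{1.85})$. Integrating in $z\in Q_0$ and in $\nu$ with \eqref{zint} proves \eqref{bil}.

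\paragraph{End of the proof.} Let $\zeta=\chi(4z/(cL))$ and $\zeta_0=\chi(16z/(cL))$, where $cL$ is the inner radius of the shell. Then $\zeta f=f$ and $\zeta\phi=0$. Consequently
\[\jb{\phi,u_D}=\jb{f,w}=-\cf_\zeta(u,w).\]
By \eqref{comm}, (a) and (c), we have $\cf_\zeta((1-\zeta_0)u,w)\prec L^{-1/2}$. By \eqref{commker},
\[-\cf_\zeta(\zeta_0u,w)=\int\zeta_0(y)u_D(y)\,\jb{(1-\zeta)\Lambda(\cdot-y),w_D}\,dy.\]
By \eqref{kernel}, $(1-\zeta)\Lambda(\cdot-y)$ is a sum over $L'=L,2L,4L,\dots$ of $L'^{-2}$ times an $L'$-wave of the type considered in \eqref{bil}. The terms with $L'>L^{1.1}$ add up to $\prec L^{-0.2}$. Each of the $O(\log L)$ other terms is negligible. We conclude by (b). \qed

\subsection{Proof of Proposition \ref{graze}}

We omit the index $\theta$.

\paragraph{Construction.} For $L\le L'\le2L$, the source of $v=\Psi^{L'}-\Psi^L$ is an $L$-wave supported in $L\le|z|\le4L$. By symmetry and Proposition \ref{shell} applied to $e_{y,i}$, $\pi_y(v)$ is negligible for $|y|\le3L/4$. By (c), $\pi_y(v)\prec L$ for all $y$. So \eqref{bybox} shows that $[v]_y$ is negligible for $|y|\le L/2$.

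Summing over dyadic scales gives the limit $\Psi$, and shows that $[\Psi]_0$ has bounded moments. The limit solves the homogeneous equation in $\{h<x<D\}$. For $L$ large, moving the center of the cut-off by a fixed vector changes the source by an $L$-wave supported in a shell. So it does not change the limit. This proves the covariance under $T_m$, and with it the moment bounds.

If $v$ solves the homogeneous equation near the support of $\mathcal N_Y$, then $v(Y)=\jb{f_Y,v}$. By symmetry, the integral in \eqref{psidef} is therefore the value at $Y$ of the approximation whose cut-off is centered at $z_Y$. Proposition \ref{shell}, summed over dyadic scales, shows that \eqref{psidef} is negligible. The convergence is uniform in $\theta$, which gives the continuity in $\theta$.

\paragraph{The field is not identically zero.} Let $v=\psi(x)\chi(4z/L)e^{-ik\theta\cdot z}$, where $\psi$ is smooth, $\psi=0$ for $x\le H$, and $\psi(D)=1$. Then $\af_k(\Psi^L,v)=c_0L^d$ with $c_0=4^{-d}\int\chi>0$. Since $\mu(-k\theta)=0$, \eqref{holder} gives $\|\Lambda v_D\|_{L^2}\le CL^{(d-1)/2}$. By (c), $\jb{\Lambda v_D,\Psi^L_D}\prec L^{d-1/2}$. In the remaining part of the form, replacing $\Psi^L$ by $\Psi$ costs $L^d$ times a negligible error. Thus
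\[L^{-d}\int_{x<D}(\nabla\Psi\cdot\nabla v-k^2n^2\Psi v)\longrightarrow c_0\qquad\text{in probability}.\]
Hence, almost surely, $\Psi$ is not identically zero in $\{h<x<D\}$.

\paragraph{The field does not vanish at a given point.} We work on a set of full measure on which the previous conclusion holds and $[\Psi^L-\Psi]_0\to0$ along the powers of $2$. By \eqref{jump} and \eqref{ps}, $F_\Psi$ does not vanish identically on any open set. Neither does $F_{u_Y}$, since otherwise $G(\cdot,Y)$ would vanish in $\mathcal O\setminus\{Y\}$. Both functions are therefore bounded away from zero on some ball in $Q_0$.

Consequently, for any function $j(M)$, the event $\{\Psi(Y)=0\}$ is covered by the countably many events
\[\big\{\Psi(Y)=0,\quad|F_\Psi(z)F_{u_Y}(z)|\ge1/M,\quad[\Psi]_0+[u_Y]_0\le M\big\},\]
where $M\in\mathbb N$, $j\ge j(M)$ and $z\in2^{-j}\Z^d\cap Q_0$. On such an event, $|F_\Psi(z)|$ and $|F_{u_Y}(z)|$ are both at least $c/M^2$.

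Take two of its elements which differ, by $t$, only in the coefficient of level $j$ at $z$. Apply \eqref{twoid} to $u_Y$ for the first and to $\Psi^L$ for the second, and let $L\to\infty$. We find
\[0=\Psi'(Y)-\Psi(Y)=\epsilon\,2^{-(\sigma+d)j}\,t\,\big(J(z)F_{u_Y}(z)F_{\Psi'}(z)+O(2^{-\alpha j}M^2)\big).\]
If $j(M)$ is large enough, this forces $t=0$. By \eqref{thin} each of these events has probability zero. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{loss}}

Only point 3 of the theorem remains to be proved. The large parameter is now $r$. Put
\[\zeta=\chi\Big(\frac{3(z-z_Y)}r\Big),\qquad\zeta_Y=\chi\Big(\frac{12(z-z_Y)}r\Big),\qquad\zeta_X=\chi\Big(\frac{12(z-z_X)}r\Big).\]
Since $\zeta f_Y=f_Y$ and $\zeta f_X=0$,
\[G(X,Y)=\jb{f_X,u_Y}=\jb{f_Y,u_X}=-\cf_\zeta(u_Y,u_X).\]
Split $u_Y=\zeta_Yu_Y+(1-\zeta_Y)u_Y$, and split $u_X$ in the same way. By \eqref{comm} and (a), the term with the two distant parts is $\prec r^{-5/2}$. Since $1+d/2\le2$, it is negligible after multiplication by $r^{1+d/2}$. The three other terms are given by \eqref{commker}. Up to a negligible error,
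\[r^{1+d/2}G(X,Y)=\iint\gamma_X(y')\,r^{1+d/2}\Lambda(y'-y)\,\gamma_Y(y)\,(W_0+W_1+W_2)\,dy\,dy',\]
where
\[W_0=\zeta_X(y')\zeta_Y(y),\quad W_1=\zeta_X(y')\,\big(\zeta(1-\zeta_Y)\big)(y),\quad W_2=\big((1-\zeta)(1-\zeta_X)\big)(y')\,\zeta_Y(y).\]

In the term with $W_1$, fix $y'$. By \eqref{kernel}, $\gamma_Y$ is integrated against an $r$-wave supported in a shell about $z_Y$. This integral is negligible by Proposition \ref{shell}. So is the whole term, by (b).

In the term with $W_2$, fix $y$. Then $\gamma_X$ is integrated against a sum over $L=r,2r,4r,\dots$ of $(r/L)^{1+d/2}$ times an $L$-wave supported in a shell about $z_X$. This term is negligible for the same reason.

In the term with $W_0$, let $\ell=r^{1/4}$ and replace $\zeta_Y$ by $\chi((y-z_Y)/\ell)$. For fixed $y'$, the change in the integrand is $\gamma_Y$ times a sum of $O(\log r)$ $L$-waves in shells about $z_Y$, with $\ell\le L\le r$. The error is again negligible. We then replace $\zeta_X$ by $\chi((y'-z_X)/\ell)$ in the same way. On the remaining domain $|y'-y|=\theta\cdot(y'-y)+O(\ell^2/r)$, so \eqref{kernel} gives
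\[r^{1+d/2}\Lambda(y'-y)=\Big(\frac k{2\pi i}\Big)^{d/2}e^{ik\theta\cdot y'}e^{-ik\theta\cdot y}+O(r^{-1/2}).\]
The remainder is negligible by (b). The main term factorizes. By \eqref{psidef}, its two factors are $\Psi_\theta(X)$ and $\Psi_{-\theta}(Y)$, up to negligible errors. This proves \eqref{law}. For $d=1$ every use of Proposition \ref{shell} gives $\prec L^{-1/2}$ with $L\ge r^{1/4}$, so $\mathcal E\prec r^{-1/8}$.

We turn to the corollary. The variables $\Psi_\theta(X)$ are almost surely nonzero and depend continuously on $\theta$ in $L^1(\PP)$. By compactness, $\sup_\theta\PP(|\Psi_\theta(X)|<t)\to0$ as $t\to0$, and the same holds at $Y$. By \eqref{law} and covariance, $r^{1+d/2}|G_m|$ is thus bounded in every $L^p(\PP)$ and bounded away from zero in probability as $r\to\infty$. This gives points 1 and 2.

For point 3, let $\theta_m$ be the direction of $m+z_X-z_Y$. Then $\theta_m\to\theta$ and $\theta_m\cdot m=r+O(1/r)$. Hence
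\[r^{1+d/2}e^{-ikr}G_m-\Big(\frac k{2\pi i}\Big)^{d/2}\big(\Psi_\theta(X)\circ T_m\big)\,\Psi_{-\theta}(Y)\longrightarrow0\]
in every $L^p(\PP)$. The ripples are i.i.d.\ and independent of the mixing background, so $(T_m)$ is mixing. The two factors are therefore asymptotically independent, and the moments converge by uniform integrability. \qed

\end{document}
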